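\documentclass[12pt,leqno]{amsart}
\usepackage{amsmath,amssymb}
\newcommand{\Z}{{\bf Z}}\newcommand{\Q}{{\bf Q}}\newcommand{\R}{{\bf R}}
\newcommand{\F}{{\bf F}}\newcommand{\LL}{{\bf L}}
\newcommand{\J}{{\mathfrak J}}\newcommand{\T}{{\mathfrak T}}
\newcommand{\Sf}{{\mathfrak S}}\newcommand{\Pp}{{\mathfrak P}}
\newcommand{\G}{\varGamma}\newcommand{\Ad}{{\rm Ad}}
\DeclareMathOperator{\ord}{ord}
\newcommand{\head}[1]{\bigskip\noindent{\bf #1}}
\newcommand{\pf}{\medskip\noindent{\it Proof.} }
\newcommand{\rf}[1]{\smallskip\noindent[#1]}

\begin{document}
\title[Congruence on $E_{7,3}$]{Congruence between Ikeda type lifts and non-lifts on the exceptional group $E_{7,3}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $f$ be a primitive form of weight $k$ for $SL_2(\Z)$, and $I(f)$ its Ikeda type lift, a cusp form of weight $k+8$ on the exceptional tube domain. Let $\Pp$ be a non-Eisenstein prime for $f$ of residual characteristic greater than $k$. We prove that if $\Pp$ divides the algebraic part of $L(5,f,\Ad)L(9,f,\Ad)$, then $I(f)$ is congruent modulo $\Pp$ to a cuspidal Hecke eigenform orthogonal to all the lifts. The total depth of such congruences is at least the order of this $L$-value. No hypothesis on auxiliary $L$-values is needed.
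\end{abstract}

\maketitle

\section{Introduction}

Congruences between Hecke eigenforms are governed by special values of $L$-functions. For elliptic cusp forms this is a theorem of Hida [Hi1], and the value in question is the Petersson norm. On a group of higher rank, the Petersson norm of a lift of an elliptic cusp form $f$ usually factors into $L$-values of $f$. One expects these factors to account for congruences between the lift and the forms which are not lifts.

There is one exceptional tube domain. It has dimension $27$, and its group is of type $E_{7,3}$. To a primitive form $f$ of weight $k$ for $SL_2(\Z)$, Kim and Yamauchi [K-Y] attached a cuspidal Hecke eigenform $I(f)$ of weight $k+8$ on this domain, called the Ikeda type lift. Katsurada, Kim and Yamauchi [K-K-Y] proved that its Petersson norm is an elementary multiple of $L(1,f,\Ad)L(5,f,\Ad)L(9,f,\Ad)$. The first factor measures congruences among the elliptic forms themselves. This leaves the following question.

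\head{Problem.} {\it Do the prime divisors of the algebraic part of $L(5,f,\Ad)L(9,f,\Ad)$ give congruences between $I(f)$ and cusp forms which are not lifts?}

\bigskip

For classical groups such questions go back to Doi, Hida and Ishii [D-H-I]. The Saito-Kurokawa lift was treated by Brown [Br] and Katsurada [Kat1], the Duke-Imamoglu-Ikeda lift by Katsurada [Kat2] and Brown and Keaton [B-Ke], and the Hermitian Ikeda lift by Brown and Klosin [B-Kl]. These five papers obtain congruences from the pullback of an Eisenstein series on a doubled group, and they assume that the prime does not divide certain auxiliary $L$-values. The doubling method is not available for $E_{7,3}$, and as far as we know no congruence between $I(f)$ and a non-lift has been proved. Our answer is as follows.

\bigskip

{\it Every non-Eisenstein prime of residual characteristic $p>k$ which divides the algebraic part of $L(5,f,\Ad)L(9,f,\Ad)$ is a congruence prime between $I(f)$ and a cuspidal eigenform orthogonal to all the lifts} (Theorem 5.4).

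\bigskip

The theorem holds in every weight and also bounds the depth of the congruences from below. In place of a pullback we use the trace of a product of two Eisenstein series of $3$-power level on the exceptional domain itself. Their components at $3$ are chosen so that the product is a cusp form. Its inner product with $I(f)$ is a product of six twisted critical values of $f$, and we show that the twist can be chosen to make all six values units.

Section 2 recalls the Ikeda type lift and evaluates a Rankin-Selberg series with two independent parameters. Section 3 proves the integrality of the Eisenstein series, and Section 4 the non-vanishing of the twisted values modulo $\Pp$. Section 5 contains the main theorem and numerical examples.

\head{Notation.} We fix a prime $\Pp$ of $\overline\Q\subset{\bf C}$ of residual characteristic $p\ge5$, with valuation $\ord$. An algebraic number is {\it integral} if its order is $\ge0$, and a {\it unit} if its order is $0$. The letter $\ell$ denotes a prime number. The Fourier coefficients of a modular form $F$ are written $c_F(\cdot)$, and $F$ is integral if all of them are. We put $\Gamma_*(s)=(2\pi)^{-s}\Gamma(s)$.

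The space of cusp forms of weight $k$ for $SL_2(\Z)$ is $S_k$. For a primitive form $f\in S_k$ we define $\alpha_\ell,\beta_\ell$ by $\alpha_\ell+\beta_\ell=c_f(\ell)$ and $\alpha_\ell\beta_\ell=\ell^{k-1}$. We put
$$\Lambda(s,f,\chi)=\Gamma_*(s)L(s,f,\chi),\qquad \Lambda(s,f,\Ad)=\Gamma_*(s)\Gamma_*(s+k-1)L(s,f,\Ad),$$
where $L(s,f,\chi)=\sum\chi(n)c_f(n)n^{-s}$, and $L(s,f,\Ad)$ is the Euler product with parameters $\alpha_\ell/\beta_\ell,\,1,\,\beta_\ell/\alpha_\ell$.

\section{Ikeda type lifts and Rankin-Selberg series}

For the basic facts in this section see [Ba], [Kim] and [K-Y]. Let $\J$ be the Jordan algebra of Hermitian matrices of degree $3$ over the Cayley numbers, with cubic norm $\det$ and trace form $(\ ,\ )$. For $0\le r\le3$ let $\J_r$ be the lower right block of degree $r$, with its own determinant. The integral Cayley numbers define a self-dual lattice $\J_r(\Z)$. We normalize measures so that $\J_r(\R)/\J_r(\Z)$ and $\J_r(\Z_\ell)$ have volume $1$. The exceptional domain is
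$$\T=\{Z=X+\sqrt{-1}\,Y \mid X,Y\in\J(\R),\ Y>0\}.$$

Let $G$ be Baily's simply connected group of type $E_{7,3}$, and $\G=G(\Z)$. The group $G$ is split over every $\Q_\ell$. Let $P=MN$ be the Siegel parabolic subgroup, where $N=\{n(X)\mid X\in\J\}$, and let $M'$ be the derived group of $M$. Write $mn(X)m^{-1}=n(m\cdot X)$, and let $\nu$ be the character of $P$ such that $\det(m\cdot X)=\nu(m)^2\det X$. The factor of automorphy $j(g,Z)$ equals $\nu(g)^{-1}$ for $g\in P(\R)$. We have $\G_P:=\G\cap P=\{\pm1\}M'(\Z)N(\Z)$.

Let $G_r$ be the subgroup generated by $n(\J_r)$ and its opposite, and $\iota_r\in\G\cap G_r$ the Weyl element interchanging these two groups. Then $G$ is the disjoint union of the four cells $P\iota_rP$, and $G_2$ does not meet the open cell $P\iota_3N$. For the standard minimal $\Q$-parabolic subgroup $P_0$ we have $G(\Q)=P_0(\Q)\G$. In particular every semi-definite $T\in\J(\Q)$ of rank $r$ is $M'(\Z)$-equivalent to an element of $\J_r(\Q)$.

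Let $\Sf_\kappa(\G)$ be the space of cusp forms of weight $\kappa$, with the inner product
$$\langle F_1,F_2\rangle=\int_{\G\backslash\T}F_1\overline{F_2}\,(\det Y)^{\kappa-18}\,dXdY.$$
Let ${\mathcal H}$ be the ring generated by the double cosets $\G g\G$ with $g\in G(\Z[1/\ell])$ and $\ell\ne p$. The double coset $\bigsqcup\G g_i$ acts by $F\mapsto\sum j(g_i,Z)^{-\kappa}F(g_iZ)$. These operators commute and are normal. We can take $g_i\in P(\Q)$, and then $\nu(g_i)\in\pm\ell^{\Z}$. Hence {\it ${\mathcal H}$ preserves integrality}. The eigenvalue of $t\in{\mathcal H}$ on an eigenform $F$ is denoted by $\lambda_F(t)$.

A non-degenerate $T\in\J(\Z_\ell)$ is $M'(\Z_\ell)$-equivalent to ${\rm diag}(u\ell^{\lambda_1},\ell^{\lambda_2},\ell^{\lambda_3})$ with $u\in\Z_\ell^\times$ and $\lambda_1\ge\lambda_2\ge\lambda_3\ge0$. We call $\lambda=(\lambda_1,\lambda_2,\lambda_3)$ the type of $T$ at $\ell$, denote it by $\lambda(T,\ell)$, and put $|\lambda|=\sum\lambda_i$. The genus of a positive definite $T\in\J(\Z)$ is determined by its types. Every family of types, almost all zero, comes from a diagonal matrix. Let $\epsilon(T)$ be the order of the stabilizer of $T$ in $M'(\Z)$.

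With $q=\ell^4$ put
\begin{align*}
f_\lambda(X)={}&\frac{1-(q^2X)^{\lambda_3+1}}{(1-X)(1-qX)(1-q^2X)}
+\frac{q^{2\lambda_3-1}X^{\lambda_1+\lambda_2+2}\,(1-(q^{-2}X)^{\lambda_3+1})}{(1-X)(1-q^{-1}X)(1-q^{-2}X)}\\
&-\frac{q^{\lambda_2+\lambda_3}(1-X^{\lambda_3+1})}{(1-X)^2}\left(\frac{qX^{\lambda_2+1}}{1-qX}+\frac{X^{\lambda_1+1}}{1-q^{-1}X}\right).
\end{align*}
Also put $N_\lambda=q^{2(\lambda_1-\lambda_3)}w_\lambda$, where $w_\lambda$ is
$$1,\qquad 1+q^{-1}+q^{-2}\qquad\text{or}\qquad(1+q^{-1})(1+q^{-1}+q^{-2})$$
according as the $\lambda_i$ take one, two or three distinct values. For a non-degenerate $T\in\J_r(\Z_\ell)$ the Siegel series is
$$b_\ell(T,x)=\sum_{X\in\J_r(\Q_\ell)/\J_r(\Z_\ell)}{\bf e}_\ell((T,X))\,x^{d(X)}.$$
Here ${\bf e}_\ell$ is the standard additive character, and $\ell^{d(X)}$ is the product of the denominators of the elementary divisors of $X$.

\head{Theorem 2.1.} {\rm (1) (Karel [Kar1])} {\it We have
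$$b_\ell(T,x)=f_T^\ell(\ell^{4r-3}x)\prod_{i=0}^{r-1}(1-\ell^{4i}x),$$
where $f^\ell_T\in\Z[X]$ has degree $\ord_\ell\det T$. If $r=3$, then $f_T^\ell=f_{\lambda(T,\ell)}$.}

{\rm (2) (Katsurada, Kim and Yamauchi [K-K-Y])} {\it There is a constant $m_0>0$ such that, for every positive definite $T\in\J(\Z)$,
$$\sum_{T'}\epsilon(T')^{-1}=m_0\prod_\ell N_{\lambda(T,\ell)},$$
where $T'$ runs over the $M'(\Z)$-classes in the genus of $T$.}

{\rm (3) (Kim and Yamauchi [K-Y])} {\it For a primitive form $f\in S_k$ there is a Hecke eigenform $I(f)\in\Sf_{k+8}(\G)$ with}
$$c_{I(f)}(T)=\prod_\ell\alpha_\ell^{\ord_\ell\det T}f^\ell_T(\beta_\ell/\alpha_\ell).$$

\bigskip

The expression for $f_\lambda$ is the closed form of Karel's polynomial given in [K-K-Y], with its terms regrouped. Part (2) is their mass formula with their values of the local densities inserted. The value of $m_0$ will not matter.

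We extend $I$ linearly to $S_k$ and denote its image by $\Sf_{k+8}(\G)^*$. Since $f_{(a,0,0)}=1+X+\dots+X^a$, we have
\begin{equation}\tag{2.1}
c_{I(h)}({\rm diag}(n,1,1))=c_h(n)\qquad(h\in S_k).
\end{equation}

The next two lemmas interpret $f_\lambda$ and $N_\lambda$ over a complete discrete valuation ring ${\mathfrak o}$ with prime element $\varpi$ and $q=\ell^4$ residue classes. Put ${\mathcal M}_\lambda=\bigoplus{\mathfrak o}/\varpi^{\lambda_i}$. By the usual formula for the degree of a double coset of $GL_3$, the number of lattices $L\subset{\mathfrak o}^3$ with ${\mathfrak o}^3/L\cong{\mathcal M}_\lambda$ is $N_\lambda$.

\head{Lemma 2.2.} {\it We have $f_\lambda(X)=\sum_{\mathcal N}X^{{\rm length}\,{\mathcal N}}$, where ${\mathcal N}$ runs over the submodules of ${\mathcal M}_\lambda$.}

\pf Denote the sum by $s_\lambda(X)$, for a partition $\lambda$ with any number of parts. By duality it is unchanged if length is replaced by colength. Write $\lambda=(a,\mu)$ and ${\mathcal M}_\lambda={\mathfrak o}/\varpi^a\oplus{\mathcal M}_\mu$. Suppose $a\ge1$, and let $s^-(X)$ be the corresponding sum for ${\mathcal M}^-=\varpi{\mathfrak o}/\varpi^a\oplus{\mathcal M}_\mu$.

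A submodule ${\mathcal N}\not\subset{\mathcal M}^-$ is given by ${\mathcal N}_0={\mathcal N}\cap{\mathcal M}_\mu$ and an arbitrary element of ${\mathcal M}_\mu/{\mathcal N}_0$. Its length is $a+{\rm length}\,{\mathcal N}_0$. Counting by length and by colength gives
$$s_\lambda(X)=s^-(X)+q^{|\mu|}X^as_\mu(X/q)=Xs^-(X)+s_\mu(qX).$$
Hence
$$(1-X)s_\lambda(X)=s_\mu(qX)-q^{|\mu|}X^{a+1}s_\mu(X/q),$$
which also holds for $a=0$. Three applications of this, starting from $s_\emptyset=1$, give the expression defining $f_\lambda$. \hfill$\Box$

\head{Lemma 2.3.} {\it Put $Z_\ell(t)=\prod_{i=0}^2(1-\ell^{4i}t)^{-1}$. Then}
$$\sum_\lambda N_\lambda f_\lambda(x)f_\lambda(y)t^{|\lambda|}=\frac{Z_\ell(t)Z_\ell(tx)Z_\ell(ty)Z_\ell(txy)}{Z_\ell(t^2xy)}.$$

\pf Let $\delta(L)$ be the colength of a lattice $L\subset{\mathfrak o}^3$, so that $Z_\ell(t)=\sum_Lt^{\delta(L)}$. By Lemma 2.2 the left side is the sum of $x^{\delta(L_1)}y^{\delta(L_2)}t^{\delta(L)}$ over all triples of lattices in ${\mathfrak o}^3$ with $L\subset L_1\cap L_2$. Put $L_0=L_1+L_2$. Then $\delta(L_1\cap L_2)=\delta(L_1)+\delta(L_2)-\delta(L_0)$. Summing over $L$ and over $L_0$, we obtain $Z_\ell(t)Z_\ell(txy)C(tx,ty)$, where
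$$C(u,v)=\sum_{L_1+L_2={\mathfrak o}^3}u^{\delta(L_1)}v^{\delta(L_2)}.$$
Sorting all pairs $(L_1,L_2)$ by their sum gives $Z_\ell(u)Z_\ell(v)=Z_\ell(uv)C(u,v)$. \hfill$\Box$

\bigskip

The case of equal parameters was computed in [K-K-Y]. We shall use Lemma 2.3 together with the following unfolding formula. Let $F_1$ be a $\G_P$-invariant holomorphic modular form for a congruence subgroup, and $F_2$ a cusp form for $\G$. For ${\rm Re}\,\sigma$ large, the gamma integral of the cone [F-K, Chapter VII] gives
\begin{equation}\tag{2.2}
\int_{\G_P\backslash\T}F_1\overline{F_2}\,(\det Y)^{\sigma-9}dXdY=\gamma(\sigma)\sum_T\frac{c_{F_1}(T)\overline{c_{F_2}(T)}}{\epsilon(T)(\det T)^\sigma}.
\end{equation}
Here $\gamma(\sigma)=2^{-3\sigma}\prod_{i=0}^2\Gamma_*(\sigma-4i)$, and $T$ runs over the positive definite classes.

\section{Integrality of Eisenstein series of $3$-power level}

Let $\xi$ be a non-trivial even Dirichlet character of $3$-power conductor. Let ${\mathcal I}(\xi)$ be the space of locally constant functions $\varphi$ on $G(\Z_3)$ such that $\varphi(hg)=\overline\xi(\nu(h))\varphi(g)$ for $h\in P(\Z_3)$. For an even integer $b\ge10$ put
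$$E_b(Z,s;\varphi)=\sum_{\gamma\in\G_P\backslash\G}\varphi(\gamma)j(\gamma,Z)^{-b}(\det{\rm Im}\,\gamma Z)^s.$$
This continues meromorphically in $s$. The weight $b$ action of $\gamma\in\G$ replaces $\varphi$ by $\varphi^\gamma(g)=\varphi(g\gamma^{-1})$.

Put $z=b+2s$. Let $\xi_{\bf A}$ be the idele class character taking the value $\xi(\ell)$ on a prime element at $\ell\ne3$. Its restriction to $\Z_3^\times$ is $\overline\xi$. The series above is the classical form of the adelic Eisenstein series attached to a section $\Phi_s=\otimes\Phi_{s,v}$ with
$$\Phi_s(hg)=\xi_{\bf A}(\nu(h))|\nu(h)|^z\Phi_s(g)\qquad(h\in P({\bf A})).$$
This section has weight $b$ at infinity, is spherical at $\ell\ne3$, and restricts to $\varphi$ on $G(\Z_3)$. For a non-degenerate $T\in\J_r(\Q_3)$ put
$$W(T,\varphi)=\int_{\J_r(\Q_3)}\Phi_{0,3}(\iota_rn(X)){\bf e}_3(-(T,X))\,dX.$$
By [Kar2] the integrals over large compact open subgroups stabilize, and their value is the one given by analytic continuation. Finally put
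$$C_b(\xi)=\prod_{i=0}^2\Gamma_*(b-4i)L(b-4i,\xi).$$

\head{Proposition 3.1.} {\it The series $E_b(Z,s;\varphi)$ is regular at $s=0$, and
$$E_b(\varphi)=C_b(\xi)E_b(Z,0;\varphi)$$
is a holomorphic modular form with the following properties.

{\rm (1)} If $\varphi$ vanishes on $G_2(\Z_3)$, then $c_{E_b(\varphi)}(T)=0$ for all $T\in\J_2(\Q)$.

{\rm (2)} Let $T\in\J_r(\Q)$ be positive definite. Then $c_{E_b(\varphi)}(T)=0$ unless $T\in\J_r(\Z[1/3])$, and in that case it equals
$$(-1)^{rb/2}\prod_{i=r}^2\Gamma_*(b-4i)L(b-4i,\xi)\cdot W(T,\varphi)(\det T)^{b-4r+3}\prod_{\ell\ne3}f^\ell_T(\xi(\ell)\ell^{4r-3-b}).$$
For $r=0$ this means $C_b(\xi)\varphi(1)$.

{\rm (3)} If $\varphi$ has integral values, then $E_b(\varphi)$ is integral.}

\pf We first examine the constant term along $P_0$. The relative root system is of type $C_3$, and the roots in $N$ are
$$\rho_1=2e_3,\quad \rho_2=e_2+e_3,\quad\rho_3=2e_2,\quad\rho_4=e_1+e_3,\quad\rho_5=e_1+e_2,\quad\rho_6=2e_1.$$
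The constant term is the sum of $\Phi_s$ and seven intertwining integrals $M_w(s)\Phi_s$. The sets of roots made negative by these $w$ are $\{\rho_1,\dots,\rho_j\}$ for $1\le j\le6$, and $\{\rho_1,\rho_2,\rho_4\}$.

Write $L(z)=L(z,\xi)$. Away from $3$ the operator $M_w(s)$ acts by a scalar, which is a product over these roots by the Gindikin-Karpelevich method. The rank one groups are $SL_2$ for the long roots and ${\rm Spin}(9,1)$ for the short roots. Up to entire functions without zeros, the factors are as follows:
$$\begin{array}{c|c|c|c}
\text{roots}&u&\text{at }\infty&\text{at all }\ell\ne3\\ \hline
\rho_1,\rho_3,\rho_6&z-1,\ z-9,\ z-17&\dfrac{\Gamma(u)^{\mathstrut}}{\Gamma(\frac{u+1+b}2)\Gamma(\frac{u+1-b}2)}&\dfrac{L(u)}{L(u+1)}\\[12pt]
\rho_2,\rho_4,\rho_5&z-5,\ z-9,\ z-13&\dfrac{\Gamma(u)}{\Gamma(u+4)}&\dfrac{L(u)L(u-3)}{L(u+4)L(u+1)}
\end{array}$$
For each of the seven sets, the denominator of the product of the last column divides $L(z)L(z-4)L(z-8)$ after cancellation. Since $L$ is entire and $b\ge10$, this product is regular at $s=0$. At $3$, the operator is a composite of intertwining operators of $SL_2(\Q_3)$ for unramified twists of $\xi_{{\bf A},3}$. These characters are ramified, so the operator is entire.

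At infinity, the factors of $\rho_1$ and $\rho_3$ vanish at $s=0$, and those of $\rho_2,\rho_4,\rho_6$ are regular. That of $\rho_5$ has at most a simple pole. Every set contains $\rho_1$, and every set containing $\rho_5$ contains $\rho_3$. Thus all seven terms vanish at $s=0$.

The Laurent coefficients of the Eisenstein series have no cuspidal component along any non-minimal parabolic subgroup. They are therefore determined by their constant terms along $P_0$ [M-W, I.3.4]. So there is no pole at $s=0$, and the value there has constant term $\Phi_0$. The antiholomorphic derivatives annihilate $\Phi_0$, hence also this value. This proves the holomorphy.

The same argument applies to the Eisenstein series $E^{(r)}$ on $G_r$ attached to $\Phi_s|_{G_r}$. Consider the image of $E_b(Z,0;\varphi)$ under the Siegel operator to degree $r$, that is, the part of its Fourier expansion indexed by $\J_r$. It has the same minimal constant term as $E^{(r)}$ at $s=0$, and neither has any other cuspidal component. Hence the two are equal. This proves (1).

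For non-degenerate $T\in\J_r(\Q)$, the $T$-th coefficient of $E^{(r)}$ is a product of local integrals over $\J_r$. The integral at $\ell\ne3$ is $b_\ell(T,\xi(\ell)\ell^{-z})$ if $T\in\J_r(\Z_\ell)$, and is zero otherwise. For $T>0$ the archimedean integral is entire in $s$ ([Sh], [Kim]), and at $s=0$ it contributes
$$(-1)^{rb/2}(\det T)^{b-4r+3}\prod_{i=0}^{r-1}\Gamma_*(b-4i)^{-1}.$$
Now (2) follows from Theorem 2.1 (1).

For (3), replacing $\varphi$ by $\varphi^\gamma$ with $\gamma\in M'(\Z)$ reduces us to the coefficients in (2). The number $W(T,\varphi)$ is a finite sum of values of $\varphi$ times roots of unity and powers of $3$. The last two factors in (2) have integral product, because $\deg f_T^\ell=\ord_\ell\det T$ and $b-4r+3>0$. For even $m\ge2$, the functional equation shows that $\Gamma_*(m)L(m,\xi)$ is a unit times $L(1-m,\overline\xi)$. This is integral, since $\xi$ is non-trivial and its conductor is prime to $p$. \hfill$\Box$

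\section{Non-vanishing modulo $\Pp$ of twisted Hecke $L$-values}

From now on $f\in S_k$ is a primitive form, and we assume the following condition.

\medskip

(*) {\it We have $p>k$, and the Galois representation $\overline\rho$ attached to $f$ modulo $\Pp$ is irreducible.}

\medskip

A modular symbol is a function $\mu(D)(Q)$ which is additive in a divisor $D$ of degree zero on ${\bf P}^1(\Q)$, and linear in a homogeneous polynomial $Q(X,Y)$ of degree $k-2$. We write $\{x,y\}=(y)-(x)$. A matrix $g=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)$ acts on the right by
$$(\mu|g)(D)(Q)=\mu(gD)(Q(dX-bY,-cX+aY)).$$
The symbol $\mu_f(\{x,y\})(Q)=\int_x^yf(\tau)Q(\tau,1)d\tau$ is $SL_2(\Z)$-invariant. Let $\mu_f^\pm$ be its components under ${\rm diag}(-1,1)$. We choose the periods $\Omega^\pm$ so that, on polynomials over $\Z$, the values of $\mu_f^\pm/\Omega^\pm$ lie in the Hecke field of $f$, are integral, and are not all divisible by $\Pp$. For an even character $\chi$ and $1\le m\le k-1$ put
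$$\LL(m,f,\chi)=\Lambda(m,f,\chi)/\Omega^{\pm},\qquad\pm1=(-1)^{m-1}.$$

\head{Theorem 4.1.} {\it Assume {\rm (*)}. There is an infinite arithmetic progression of integers $n$ such that $\LL(m,f,\chi)$ is a unit for all $1\le m\le k-1$ and all even primitive characters $\chi$ modulo $3^n$.}

\bigskip

Non-vanishing results for a single value go back to Ash and Stevens [A-S]. For symbols with prime power denominators see [K-S] and the preprint [C]. We need several values to be units for the same character, so we give a complete proof. It uses the trace argument of Washington [W], and a device from Serre's work on the congruence subgroup problem [Se].

Let $\F$ be a finite field containing the cube roots of unity and the residue field of the Hecke field of $f$. Let $3^r$ be the exact power of $3$ dividing $\#\F^\times$, and put $N=9^rp$. Let $\mu\ne0$ be the reduction of $\mu_f^\pm/\Omega^\pm$ for either sign. Write $u(t)=\left(\begin{smallmatrix}1&t\\0&1\end{smallmatrix}\right)$, and let $\Delta(M)$ be the principal congruence subgroup of level $M$ in $SL_2(\Z)$.

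Let $\psi$ be an $\F$-linear combination of the symbols $\mu|u(b/3^r)$ with $b\in\Z$. It is invariant under $\Delta(9^r)$ and $u(1)$. The group $\Delta(N)$ acts trivially on polynomials over $\F$. So for $\gamma\in\Delta(N)$ the linear form
$$c_\psi(\gamma)=\psi(\{x,\gamma x\})$$
does not depend on $x$. In particular it vanishes when $\gamma$ is unipotent.

\head{Lemma 4.2.} {\it If $c_\psi$ vanishes on $\Delta(M)$ for some multiple $M$ of $N$, then $\psi=0$.}

\pf Let $\ell\equiv1\bmod M$. Let $g$ run over the $\ell+1$ matrices $\left(\begin{smallmatrix}\ell&0\\0&1\end{smallmatrix}\right)$ and $\left(\begin{smallmatrix}1&Mj\\0&\ell\end{smallmatrix}\right)$, $0\le j<\ell$. They represent the $\ell$-th Hecke operator, and so do their conjugates by $u(b/3^r)$. Hence $\sum\psi|g=c_f(\ell)\psi$. Since $g\equiv1\bmod M$, the cusps $gx$ and $x$ are $\Delta(M)$-equivalent for every $x$. Thus $\psi|g=\psi$, and $(c_f(\ell)-2)\psi=0$.

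If $\psi\ne0$, the Chebotarev theorem shows that $\overline\rho$ is unipotent on ${\rm Gal}(\overline\Q/\Q(e^{2\pi\sqrt{-1}/M}))$. This subgroup is normal and $\overline\rho$ is irreducible, so it acts trivially. Then the image of $\overline\rho$ is abelian and preserves the two eigenlines of complex conjugation. This contradicts (*). \hfill$\Box$

\bigskip

For a primitive $3^r$-th root of unity $\omega\in\F$ put
$$\psi_\omega=\sum_{b\bmod3^r}\omega^{-b}\,\mu|u(b/3^r).$$
It satisfies $\psi_\omega|u(3^{-r})=\omega\psi_\omega$.

\head{Lemma 4.3.} {\it We have $\psi_\omega\ne0$.}

\pf Suppose that $\gamma\in GL_2(\Z)$ is congruent to ${\rm diag}(t,\pm t^{-1})$ modulo $9^r$. Then $u(b/3^r)\gamma u(-b'/3^r)\in GL_2(\Z)$ for $b'\equiv\pm t^{-2}b\bmod3^r$. So $\psi_\omega|\gamma$ is, up to sign, $\psi_{\omega'}$ with $\omega'=\omega^{\pm t^2}$. Every unit modulo $3^r$ has the form $\pm t^2$. Hence if one $\psi_\omega$ vanishes, all do. Their sum is
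$$3^r\mu-3^{r-1}\sum_{j\bmod3}\mu|u(j/3).$$
Then $\mu$ is invariant under $u(1/3)$ and $SL_2(\Z)$, which generate $SL_2(\Z[1/3])$. So $\gamma\mapsto\mu(\{\infty,\gamma\infty\})$ is a homomorphism from the level $p$ subgroup of $SL_2(\Z[1/3])$ to a finite group. Every subgroup of finite index in $SL_2(\Z[1/3])$ is a congruence subgroup ([Me], [Se]). Therefore $c_\mu$ vanishes on some $\Delta(M)$, and Lemma 4.2 gives $\mu=0$, a contradiction. \hfill$\Box$

\bigskip

Fix an integer $a_0$ with $a_0\equiv1\bmod9^r$ and $a_0\equiv0\bmod p$. Let $Q\ne0$ be a homogeneous polynomial of degree $k-2$ over $\F$. We call $n\ge2r$ {\it good} for $(\psi_\omega,Q)$ if
$$\psi_\omega(\{a/3^n,\infty\})(Q)\ne0\quad\text{for some }a\equiv a_0\bmod N.$$

\head{Lemma 4.4.} {\it Every infinite arithmetic progression of integers $\ge2r$ contains an infinite arithmetic progression of good integers.}

\pf Write $\psi=\psi_\omega$ and $\Psi(x)=\psi(\{x,\infty\})(Q)$. We regard $\Psi$ also as a function of non-zero integer vectors, by $\Psi(a,c)=\Psi(a/c)$. Since $c_\psi$ vanishes on unipotent elements,
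\begin{equation}\tag{4.1}
\Psi(a,c')=\Psi(a,c)\qquad\text{if }c'\equiv c\bmod Na.
\end{equation}
Suppose that $n$ is good, with $\Psi(a,3^n)\ne0$. By (4.1), every $n'\ge n$ with $3^{n'-n}\equiv1\bmod pa$ is good. So it suffices to find one good integer in a given progression $\{n_0+dj\mid j\ge0\}$.

Assume that there is none. We may suppose that $p(p-1)$ divides $d$. Put $w=3^d$, so that $w\equiv1\bmod p^2$, and put $h(a,c)=(a,wc)$. Let $x,y\in\Z^2$ satisfy
$$x\equiv(1,0),\qquad y\equiv(a_0,3^{n_0})\bmod N,\qquad\det(x,y)=3^{n_0}w^j\quad(j\ge0).$$
Then $x$ is primitive, so $x=\gamma(1,0)$ with $\gamma\in\Delta(N)$. We have $\gamma^{-1}y=(a',3^{n_0}w^j)$ with $a'\equiv a_0\bmod N$. Our assumption gives
\begin{equation}\tag{4.2}
\Psi(y)-\Psi(x)=\Psi(\gamma^{-1}y)=0.
\end{equation}

Now let $\gamma\in\Delta(N)$ be arbitrary, and put $x=(a,c)=\gamma(1,0)$ and $y=\gamma(a_0,3^{n_0})$. The first coordinate of $y$ is $pb$, with $b$ prime to $3a$. The map $h$ preserves the classes of $x$ and $y$ modulo $N$. By (4.2),
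$$\Psi(h^jx)=\Psi(h^j(y+Ntx))\qquad(j\ge0,\ t\in\Z).$$
Let $\ell>p$ be a prime with $\ell\equiv\pm b\bmod9^ra$. We can choose $t$ so that the first coordinate of $y+Ntx$ is $\pm p\ell$. Its second coordinate is divisible by $9^r$, and $w^{(\ell-1)/2}\equiv1\bmod p^2\ell$. So by (4.1) the sequence $\Psi(h^jx)$, $j\ge0$, has period $(\ell-1)/2$.

These periods have greatest common divisor $1$. Indeed, let $v$ be $4$ or an odd prime. If $v$ divides $9^ra$, one of $\pm b$ is not $1$ modulo $v$. If not, we can impose $\ell\equiv-1\bmod v$. In either case Dirichlet's theorem gives a prime $\ell$ as above with $\ell\not\equiv1\bmod v$. Hence the sequence is constant, and
$$\Psi(x/w)=\Psi(x)\qquad\text{for every cusp }x\in\Delta(N)\infty.$$

The matrix $u(1/3)$ acts on $\psi$ by a non-trivial scalar, so $\sum_{j\bmod w}\psi|u(pj/w)=0$. Equivalently $\sum_j\psi|\left(\begin{smallmatrix}1&pj\\0&w\end{smallmatrix}\right)=0$. These matrices are congruent to $1$ modulo $p$. If $x\in\Delta(N)\infty$, then also $x+pj\in\Delta(N)\infty$, and we obtain
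$$0=\sum_{j\bmod w}\Psi\Bigl(\frac{x+pj}w\Bigr)=\sum_{j\bmod w}\Psi(x+pj)=w\Psi(x).$$
Thus $c_\psi(\gamma)(Q)=0$ for all $\gamma\in\Delta(N)$. The polynomials with this property form a non-zero subspace stable under $\Delta(9^r)$, hence under $SL_2(\F_p)$. As $k-2<p$, this group acts irreducibly on the polynomials of degree $k-2$. So $c_\psi=0$, contrary to Lemmas 4.2 and 4.3. \hfill$\Box$

\head{Proof of Theorem 4.1.} Apply Lemma 4.4 successively to the finitely many pairs $(\psi_\omega,X^{m-1}Y^{k-1-m})$, where $\mu$ has sign $(-1)^{m-1}$. We obtain a progression of integers $n$ which are good for all of them. Fix such an $n$, an even primitive character $\chi$ modulo $3^n$, and $m$. For $x\in\Z[1/3]$ put
$$\theta(x)=\mu(\{x,\infty\})((X-xY)^{m-1}Y^{k-1-m})\in\F.$$
This is an even function of period $1$. By the Mellin transform, $\LL(m,f,\chi)$ is integral, and up to a Gauss sum and a root of unity its reduction is
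$$S=\sum_{a'\bmod3^n}\overline\chi(a')\theta(a'/3^n).$$

The extension $\F(\chi)/\F$ has $3$-power degree. A root of unity of $3$-power order which is not in $\F$ has trace zero. The character $\chi$ is faithful on $(\Z/3^n)^\times/\{\pm1\}$, so $\chi(a')\in\F$ exactly when $a'\equiv\pm1\bmod3^{n-r}$. Since $n\ge2r$, we have $\chi(1+3^{n-r}b)=\omega^b$ for a primitive $3^r$-th root of unity $\omega$. For $a\equiv a_0\bmod N$, the trace of $\chi(a)S$ is therefore $2[\F(\chi):\F]$ times
$$\sum_{b\bmod3^r}\omega^{-b}\theta\Bigl(\frac a{3^n}+\frac b{3^r}\Bigr)=\psi_\omega(\{a/3^n,\infty\})(X^{m-1}Y^{k-1-m}).$$
In the last equality we used $p\mid a$. This is non-zero for some $a$, so $S\ne0$. \hfill$\Box$

\section{Congruence between Ikeda type lifts and non-lifts}

By a {\it non-lift} we mean a cusp form orthogonal to $\Sf_{k+8}(\G)^*$. We say that $\Pp$ is a {\it congruence prime between $I(f)$ and a non-lift} if there is an eigenform $F\in(\Sf_{k+8}(\G)^*)^\perp$ with algebraic eigenvalues such that $\lambda_F(t)\equiv\lambda_{I(f)}(t)\bmod\Pp$ for all $t\in{\mathcal H}$. For $m=1,5,9$ put
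$$\LL(m,f,\Ad)=\frac{\Lambda(m,f,\Ad)}{\Omega^+\Omega^-}.$$
These numbers are algebraic ([Z], [Hi1]), and $\Lambda(1,f,\Ad)=2^{k-2}\langle f,f\rangle$.

\head{Theorem 5.1.} (Katsurada, Kim and Yamauchi [K-K-Y]) {\it For every primitive form $f\in S_k$,}
$$\langle I(f),I(f)\rangle=2^{4-3k}m_0\,\Lambda(1,f,\Ad)\Lambda(5,f,\Ad)\Lambda(9,f,\Ad).$$

\bigskip

We recall the computation, in order to fix the constant in our normalization. Let $E(Z,s)$ be the Eisenstein series of weight $0$ and level one, and let $g\in S_k$ be primitive. By (2.2), Theorem 2.1 and Lemma 2.3,
$$\langle I(f)E(\cdot,s),I(g)\rangle=m_0\,\gamma(s+k-1)\prod_{i=0}^2\frac{L(s-4i,f\times g)}{\zeta(2s-4i)}.$$
Here the Rankin-Selberg $L$-function is normalized so that $L(s,f\times f)=\zeta(s)L(s,f,\Ad)$. The residue of $E(Z,s)$ at $s=9$ is a constant. The term of the open cell shows that it equals
$$\frac{\zeta(5)\zeta(9)}{2\zeta(10)\zeta(14)\zeta(18)}\int_{\J(\R)}|\det(X+\sqrt{-1}\,1_3)|^{-18}dX,$$
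and the integral is $2^{-27}(2\pi)^{15}/(4!\,8!)$. Taking residues with $g=f$ gives the theorem. Taking $g\ne f$ shows that {\it the lifts of distinct primitive forms are orthogonal}.

\head{Proposition 5.2.} {\it Let $k\ge12$ be even, and $\chi$ an even primitive character modulo $3^n$ with $n\ge3$. There is an integral cusp form $H\in\Sf_{k+8}(\G)$ such that, for every primitive form $g\in S_k$,}
$$\frac{\langle H,I(g)\rangle}{\langle I(g),I(g)\rangle}=\pm\frac{\prod_{i=0}^2\Lambda(10-4i,g,\chi)\Lambda(k-1-4i,g,\chi^2)}{2\,\Lambda(1,g,\Ad)\Lambda(5,g,\Ad)\Lambda(9,g,\Ad)}.$$

\pf Both $\chi$ and $\chi^3$ are even and non-trivial. Let $\eta$ be the Schwartz function on $\J(\Q_3)$ whose Fourier transform is $\chi(\det T)$ on $\J(\Z_3)$ and zero elsewhere. Here $\chi$ vanishes on $3\Z_3$. In the local induced representation with $(b,\xi,s)=(k-2,\chi,0)$, take the vector supported in $P\iota_3N$ whose value at $\iota_3n(X)$ is $\eta(X)$. Let $\varphi_1\in{\mathcal I}(\chi)$ be its restriction to $G(\Z_3)$. It has integral values. Put $E_1=E_{k-2}(\varphi_1)$. By Proposition 3.1 (2), for positive definite $T\in\J(\Z)$,
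\begin{equation}\tag{5.1}
c_{E_1}(T)=(-1)^{k/2-1}\chi(\det T)(\det T)^{k-11}\prod_{\ell\ne3}f_T^\ell(\chi(\ell)\ell^{11-k}).
\end{equation}

The function $\varphi_1$ is right invariant under $N(\Z_3)$. For $m\in M(\Z_3)$ we have
$$\nu(\iota_3m\iota_3^{-1})=\nu(m)^{-1},\qquad\eta(m^{-1}\cdot X)=\chi(\nu(m))^2\eta(X).$$
So right translation by $m$ multiplies $\varphi_1$ by $\chi^3(\nu(m))$. Choose $n'\ge n$ such that $\varphi_1$ is right invariant under the principal congruence subgroup of level $3^{n'}$. Let $K_0\subset G(\Z_3)$ be the inverse image of $P(\Z/3^{n'})$. Then $\chi^3\circ\nu$ is a character of $K_0$, and $\varphi_1$ transforms by it on the right.

Let $\varphi_2\in{\mathcal I}(\chi^3)$ be $\overline\chi^3\circ\nu$ on $K_0$ and zero elsewhere, and put $E_2=E_{10}(\varphi_2)$. Then $E_1E_2$ is a modular form of weight $k+8$ for $\G_0=\G\cap K_0$. We define
$$H=\sum_{\gamma\in\G_0\backslash\G}(E_1E_2)|\gamma=\sum_{\gamma\in\G_0\backslash\G}E_{k-2}(\varphi_1^\gamma)E_{10}(\varphi_2^\gamma).$$
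This is integral by Proposition 3.1 (3).

We claim that for each $\gamma$, one of $\varphi_1^\gamma,\varphi_2^\gamma$ vanishes on $G_2(\Z_3)$. Otherwise there are $g_1,g_2\in G_2(\Z_3)$ with $\varphi_1(g_1\gamma^{-1})\ne0$ and $g_2\gamma^{-1}\in K_0$. Then $\varphi_1(g_1g_2^{-1})\ne0$, which is impossible because $G_2$ does not meet $P\iota_3N$. The Siegel operator is multiplicative, so by Proposition 3.1 (1) it annihilates each term of $H$. Hence $H$ is a cusp form.

We have $\langle H,I(g)\rangle=C_{10}(\chi^3)R(0)$, where
$$R(s)=\int_{\G_0\backslash\T}E_1(Z)E_{10}(Z,s;\varphi_2)\overline{I(g)(Z)}(\det Y)^{k-10}dXdY.$$
As $I(g)$ is a cusp form, the integral converges wherever the Eisenstein series is regular. For ${\rm Re}\,s$ large it unfolds to (2.2) with $\sigma=s+k-1$. The coefficients of $I(g)$ are real, and both they and (5.1) depend only on the genus of $T$. By Theorem 2.1 (2), the Dirichlet series is $m_0$ times the product over $\ell\ne3$ of the sums in Lemma 2.3, with
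$$x=\beta_\ell/\alpha_\ell,\qquad y=\chi(\ell)\ell^{11-k},\qquad t=\alpha_\ell\chi(\ell)\ell^{-10-s}.$$
Here $\alpha_\ell,\beta_\ell$ belong to $g$. Since $ty=\alpha_\ell\chi^2(\ell)\ell^{1-k-s}$ and $t^2xy=\chi^3(\ell)\ell^{-10-2s}$, we get
$$R(s)=\pm m_0\,\gamma(s+k-1)\prod_{i=0}^2\frac{L(s+10-4i,g,\chi)L(s+k-1-4i,g,\chi^2)}{L(2s+10-4i,\chi^3)}.$$
At $s=0$ the denominator cancels against $C_{10}(\chi^3)$, and
$$\langle H,I(g)\rangle=\pm2^{3-3k}m_0\prod_{i=0}^2\Lambda(10-4i,g,\chi)\Lambda(k-1-4i,g,\chi^2).$$
It remains to divide by the formula of Theorem 5.1. \hfill$\Box$

\bigskip

The contribution of the other lifts is controlled by the following known result.

\head{Lemma 5.3.} (Hida [Hi1], [Hi2, \S5.3]; Faltings and Jordan [F-J]) {\it Assume {\rm (*)}. Then $\LL(1,f,\Ad)\langle h,f\rangle/\langle f,f\rangle$ is integral for every integral $h\in S_k$.}

\bigskip

Indeed, Hida's formula says that $\langle f,f\rangle/\Omega^+\Omega^-$ generates the congruence ideal of $f$ in parabolic cohomology. Under (*), the localized cohomology is free over the Hecke algebra by [F-J]. So some integral combination of Hecke operators annihilates all the other primitive forms, and acts on $f$ by $\LL(1,f,\Ad)$. Applying it to $h$ gives the lemma.

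\head{Theorem 5.4.} {\it Let $f$ be a primitive form of weight $k$ for $SL_2(\Z)$, and $\Pp$ a prime satisfying {\rm (*)}. Put
$$e=\ord\bigl(\LL(5,f,\Ad)\LL(9,f,\Ad)\bigr).$$
If $e>0$, then $\Pp$ is a congruence prime between $I(f)$ and a non-lift. More precisely, there are eigenforms $F_1,\dots,F_u\in(\Sf_{k+8}(\G)^*)^\perp$, with distinct systems of integral eigenvalues, such that}
$$\sum_{j=1}^u\ \inf_{t\in{\mathcal H}}\ord\bigl(\lambda_{F_j}(t)-\lambda_{I(f)}(t)\bigr)\ \ge\ e.$$

\pf Take $n\ge3$ as in Theorem 4.1, and an even primitive character $\chi$ modulo $3^n$. Then $\chi^2$ is also even and primitive. Let $H$ be as in Proposition 5.2, and write
$$H=\sum_ga_gI(g)+H',\qquad H'\in(\Sf_{k+8}(\G)^*)^\perp,$$
where $g$ runs over the primitive forms in $S_k$. The numbers $a_g$ are given by Proposition 5.2. In the numerator there, three arguments are even and three are odd. Dividing numerator and denominator by the cube of the product of the two periods, we see that $a_g$ is algebraic. For $g=f$, Theorem 4.1 gives
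\begin{equation}\tag{5.2}
\ord a_f=-\ord\LL(1,f,\Ad)-e.
\end{equation}
We convert this denominator into congruences in the usual way (cf. [Kat1], [Kat2]).

Write $H'=F_1+\dots+F_u$ as a sum of non-zero eigenforms with distinct systems of eigenvalues. The $\overline\Q$-span of ${\mathcal H}H'$ consists of cusp forms with algebraic coefficients, so it has finite dimension. Hence the eigenvalues of the $F_j$ are algebraic, and the $F_j$ lie in this span. In particular the coefficients of $F_j$ have order bounded below. Since ${\mathcal H}$ preserves integrality, the same bound holds for $t^iF_j$ for all $i\ge0$. So $\lambda_{F_j}(t)$ is integral for every $t\in{\mathcal H}$.

Choose any $t_1,\dots,t_u\in{\mathcal H}$, and put $t=\prod_j(t_j-\lambda_{F_j}(t_j))$. This operator preserves integrality and annihilates $H'$. Thus $tH$ is integral and equals $I(h)$, where
$$h=\sum_ga_g\lambda_{I(g)}(t)\,g.$$
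By (2.1), $h$ is integral. Lemma 5.3 gives
$$\ord(a_f\lambda_{I(f)}(t))\ge-\ord\LL(1,f,\Ad).$$
Comparing this with (5.2), we obtain
$$\sum_{j=1}^u\ord\bigl(\lambda_{I(f)}(t_j)-\lambda_{F_j}(t_j)\bigr)\ge e.$$
The $t_j$ are arbitrary, so the stated inequality follows. As $e>0$, we have $u\ge1$, and at least one of the infima is positive. \hfill$\Box$

\head{Remark.} (1) By Lemma 5.3 with $h=f$, the number $\LL(1,f,\Ad)$ is integral. So $e>0$ whenever $\Pp$ divides $\Lambda(5,f,\Ad)\Lambda(9,f,\Ad)/\langle f,f\rangle^2$. The theorem allows $\Pp$ to be a congruence prime of $f$ itself. We make no claim about its converse.

(2) There is also a congruence of Fourier coefficients. The cusp form $I(f)-a_f^{-1}H$ is orthogonal to $I(f)$. By (5.2), its coefficients agree with those of $I(f)$ to order at least $e+\ord\LL(1,f,\Ad)$.

\head{Example.} Let $\dim S_k=1$ and $m=5$ or $9$. Let $g_t$ be the coefficient of $x^{k-m-1}$ in $(1-tx+x^2)^{-m}$. By Zagier's formula [Z], the rational number $\Lambda(m,f,\Ad)/\langle f,f\rangle$ agrees, up to sign and primes less than $k$, with
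$$z_{k,m}=g_0L(1-m,\chi_{-4})+2g_1L(1-m,\chi_{-3})+2g_2\zeta(1-2m).$$
The three $L$-values are $5/2,\ 2/3,\ -1/132$ for $m=5$, and $1385/2,\ 1618/27,\ -43867/14364$ for $m=9$. In particular $z_{k,m}$ is integral at every prime greater than $19$. We find
$$\begin{array}{c|c|r|r|r|l}
k&m&g_0&g_1&g_2&z_{k,m}\\ \hline
16&9&-165&-627&100947&-2\cdot7^2\cdot11\cdot2243/3\\
20&9&-1287&3861&8436285&-2^5\cdot3^2\cdot11\cdot13\cdot8831/7\\
22&5&495&-280&2042975&-2\cdot3\cdot5\cdot17\cdot59
\end{array}$$
For $p>k+1$, the representation $\overline\rho$ is reducible only if $p$ divides the numerator of the Bernoulli number $B_k$ [SD]. These primes are $3617$ for $k=16$; $283$ and $617$ for $k=20$; and $131$ and $593$ for $k=22$. Hence the Ikeda type lifts of weights $24$, $28$ and $30$ are congruent to non-lifts modulo $2243$, $8831$ and $59$, respectively.

\head{References}

\rf{A-S} A. Ash and G. Stevens, Modular forms in characteristic $\ell$ and special values of their $L$-functions, Duke Math. J. 53 (1986), 849--868.

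\rf{Ba} W. L. Baily, Jr., An exceptional arithmetic group and its Eisenstein series, Ann. of Math. 91 (1970), 512--549.

\rf{Br} J. Brown, Saito-Kurokawa lifts and applications to the Bloch-Kato conjecture, Compos. Math. 143 (2007), 290--322.

\rf{B-Ke} J. Brown and R. Keaton, Congruence primes for Ikeda lifts and the Ikeda ideal, Pacific J. Math. 274 (2015), 27--52.

\rf{B-Kl} J. Brown and K. Klosin, Congruence primes for automorphic forms on unitary groups and applications to the arithmetic of Ikeda lifts, arXiv:1606.01294.

\rf{C} Cusp distribution and $\ell$-divisibility of cyclotomic $L$-values, preprint, arXiv:2612.21606.

\rf{D-H-I} K. Doi, H. Hida and H. Ishii, Discriminant of Hecke fields and twisted adjoint $L$-values for $GL(2)$, Invent. Math. 134 (1998), 547--577.

\rf{F-J} G. Faltings and B. Jordan, Crystalline cohomology and $GL(2,\Q)$, Israel J. Math. 90 (1995), 1--66.

\rf{F-K} J. Faraut and A. Kor\'anyi, Analysis on symmetric cones, Oxford Univ. Press, 1994.

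\rf{Hi1} H. Hida, Congruences of cusp forms and special values of their zeta functions, Invent. Math. 63 (1981), 225--261.

\rf{Hi2} H. Hida, Modular forms and Galois cohomology, Cambridge Univ. Press, 2000.

\rf{Kar1} M. Karel, Fourier coefficients of certain Eisenstein series, Ann. of Math. 99 (1974), 176--202.

\rf{Kar2} M. Karel, Functional equations of Whittaker functions on $p$-adic groups, Amer. J. Math. 101 (1979), 1303--1325.

\rf{Kat1} H. Katsurada, Congruence of Siegel modular forms and special values of their standard zeta functions, Math. Z. 259 (2008), 97--111.

\rf{Kat2} H. Katsurada, Congruence between Duke-Imamoglu-Ikeda lifts and non-Duke-Imamoglu-Ikeda lifts, arXiv:1101.3377.

\rf{K-K-Y} H. Katsurada, H. H. Kim and T. Yamauchi, Period of the Ikeda type lift for $E_{7,3}$, Math. Z. 302 (2022); arXiv:2011.00284.

\rf{Kim} H. H. Kim, Exceptional modular form of weight 4 on an exceptional domain contained in ${\bf C}^{27}$, Rev. Mat. Iberoamericana 9 (1993), 139--200.

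\rf{K-Y} H. H. Kim and T. Yamauchi, Cusp forms on the exceptional group of type $E_7$, Compos. Math. 152 (2016), 223--254.

\rf{K-S} M. Kim and H.-S. Sun, Modular symbols and modular $L$-values with cyclotomic twists, preprint.

\rf{Me} J. Mennicke, On Ihara's modular group, Invent. Math. 4 (1967), 202--228.

\rf{M-W} C. M\oe glin and J.-L. Waldspurger, Spectral decomposition and Eisenstein series, Cambridge Univ. Press, 1995.

\rf{Se} J.-P. Serre, Le probl\`eme des groupes de congruence pour $SL_2$, Ann. of Math. 92 (1970), 489--527.

\rf{Sh} G. Shimura, Confluent hypergeometric functions on tube domains, Math. Ann. 260 (1982), 269--302.

\rf{SD} H. P. F. Swinnerton-Dyer, On $\ell$-adic representations and congruences for coefficients of modular forms, Lecture Notes in Math. 350 (1973), 1--55.

\rf{W} L. C. Washington, The non-$p$-part of the class number in a cyclotomic $\Z_p$-extension, Invent. Math. 49 (1978), 87--97.

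\rf{Z} D. Zagier, Modular forms whose Fourier coefficients involve zeta-functions of quadratic fields, Lecture Notes in Math. 627 (1977), 105--169.

\end{document}
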